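\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Universality of Approximate Message Passing in Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study arbitrary algorithms that access an $n\times n$ Wigner matrix through $T$ adaptively chosen matrix--vector products. They include Approximate Message Passing (AMP) with non-separable or discontinuous nonlinearities. Suppose that the vectors have bounded entries, that each product carries Gaussian noise of a fixed level, and that the matrix entries match $k\geq2$ Gaussian moments. We prove that the entire output is within relative entropy $O(n^2(T/n)^k)$ of its Gaussian counterpart, and that this order is optimal. A similar bound holds without noise if the entries have smooth densities. We deduce that noiseless non-separable Lipschitz AMP is universal if and only if its Gaussian iterates are delocalized, and that a noisy AMP obeys state evolution for $o(\sqrt n)$ iterations.
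\end{abstract}

\section{Introduction}

Approximate Message Passing (AMP) algorithms originate in compressed sensing \cite{DMM} and in the theory of spin glasses \cite{Bol}. Given a symmetric random matrix $A$ and $A_n=A/\sqrt n$, they iterate
\begin{equation}\label{amp}
x^{t}=A_nu^{t}-\sum_{s<t}b_{ts}u^{s},\qquad u^{t}=f_t(x^1,\ldots,x^{t-1}).
\end{equation}
If $A$ is Gaussian and the Onsager coefficients $b_{ts}$ are chosen properly, the iterates behave like Gaussian vectors whose covariance follows a recursion called state evolution \cite{BM,Bol}. The proof conditions on the past of the algorithm and uses very little about the functions $f_t$. It covers non-separable Lipschitz functions \cite{BMN,Ree} and, in particular models, polynomially many iterations \cite{LW}.

For non-Gaussian $A$ there is no exact conditioning formula, and much less is known. For functions acting coordinatewise, universality was proved by Bayati, Lelarge and Montanari \cite{BLM} in the polynomial case and by Chen and Lam \cite{CL} in the Lipschitz case. Later works admit many more ensembles \cite{DLS,DK,GJKP,WZF}, again for a fixed number of iterations. These proofs expand or differentiate the iterates in the entries of $A$, and they leave two questions open.

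The first is which algorithms are universal. Lovig, Wang and Fan \cite{LWF} found a non-separable Lipschitz AMP that is not. They gave a sufficient condition, approximability by polynomials whose tensors have a bounded composition property, and checked it for three families of denoisers. The second question is how long universality lasts. Han \cite{Han} proved entrywise universality for smooth separable iterations up to $o((\log n/\log\log n)^{1/3})$ steps. Jones and Pesenti \cite{JP} reached a small power of $n$ for a linear iteration.

We address both questions by regarding the algorithm as a black box that asks for $T$ matrix--vector products. Our main theorem bounds the relative entropy between everything that it sees under $A$ and everything that it sees under the Gaussian matrix. For bounded vectors and slightly noisy products, the bound is $O(T^2)$, independently of $n$. It improves to $O(T^3/n)$ if the third moments vanish, which gives universality in total variation for $o(n^{1/3})$ iterations. Both orders are optimal, and no continuity or stability of the algorithm is needed. For Lipschitz iterations the noise can be removed. We then find that a coordinate of order $\sqrt n$, as in the example of \cite{LWF}, is the only obstruction to universality.

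The closest precedent for our method is the work of Dembo, Lubetzky and Zeitouni \cite{DLZ} on asymmetric Langevin dynamics over bounded times. Using the independence of the rows, they bound a likelihood ratio between non-Gaussian and Gaussian disorder by $e^{o(n)}$. For such dynamics, Arnese and Hu \cite{AH} obtain rates by comparing the conditional mean of the disorder with the Gaussian formula. Our bound may also be read as an adaptive version of the entropic central limit theorems in \cite{ABBN,BG}. Its key point is that the error in the Gaussian conditioning formula, suitably normalized, is a martingale, so that it only has to be estimated at the final time.

\section{Main results}

Denote by $M_n(\R)$ the set of real symmetric $n\times n$ matrices, and put $X_n=X/\sqrt n$ for $X\in M_n(\R)$. We write $\|\cdot\|_2$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $\mathbf e_i$ for the coordinate vectors, and $|x|_n=\|x\|_2/\sqrt n$ for $x\in\R^n$. Relative entropy and total variation distance are denoted by $D(\cdot\|\cdot)$ and $\TV$.

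Fix an integer $k\geq2$ and a constant $K\geq1$. Let $(a_{ij})_{i\leq j}$ be independent, let $(g_{ij})_{i\leq j}$ be independent standard normals, and assume that
\begin{equation}\label{mom}
\e a_{ij}^r=\e g_{ij}^r\quad(1\leq r\leq k),\qquad \e|a_{ij}|^{8k+4}\leq K.
\end{equation}
For $k=2$ the first condition only asks for mean zero and variance one. Given deterministic $s_{ij}\in[0,K]$, define the symmetric matrices $A=(s_{ij}a_{ij})$ and $G=(s_{ij}g_{ij})$. Unless stated otherwise, $C$ denotes a constant that depends only on $k$ and $K$.

\begin{definition}\label{def1}
An \emph{algorithm} with $T$ steps and noise level $\sigma\geq0$ is a sequence of measurable maps $F_t:(\R^n)^{t-1}\to\R^n$. On input $X\in M_n(\R)$ it computes
\[
u^t=F_t(y^1,\ldots,y^{t-1}),\qquad y^t=X_nu^t+\sigma\xi^t,\qquad 1\leq t\leq T,
\]
where the $\xi^t$ are independent standard Gaussian vectors, independent of $X$. We call $u^t$ the \emph{queries} and $(y^1,\ldots,y^T)$ the \emph{transcript}. The laws of the transcript for $X=A$ and $X=G$ are denoted by $P_A$ and $P_G$.
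\end{definition}

Our entropy bounds are uniform over the maps $F_t$. By conditioning, these maps may therefore depend on a random initialization or on a signal matrix independent of the noise. This includes spiked models, as the algorithm can add the signal term to $y^t$ by itself. Rectangular matrices are obtained by letting $s_{ij}$ vanish outside two off-diagonal blocks.

\begin{theorem}\label{thm1}
Let $\sigma>0$ and set $\tau_i=(n\sigma^2)^{-1}\sum_{t\leq T}(u_i^t)^2$.
\begin{itemize}
\item[(a)] If $n^{-1}\sum_i\tau_i^k\leq\lambda^k$ for every transcript, then $D(P_A\|P_G)\leq Cn^2\lambda^k$. In particular, every algorithm with $\|u^t\|_\infty\leq1$ satisfies
\begin{equation}\label{main}
D(P_A\|P_G)\leq Cn^2\Bigl(\frac{T}{n\sigma^2}\Bigr)^k.
\end{equation}
\item[(b)] Suppose that $s_{ij}=1$ for $i\neq j$, and that the $a_{ij}$ have a common law $\mu$ whose $(k+1)$-th moment differs from the Gaussian one. There is $c=c(\mu,\sigma)>0$ such that, if $T$ is a power of two, $2T$ divides $n$ and $T\leq cn$, then some algorithm with $\|u^t\|_\infty\leq1$ satisfies
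\[
D(P_A\|P_G)\geq cn^2(T/n)^k,\qquad \TV(P_A,P_G)\geq1-e^{-cn^2(T/n)^k}.
\]
\end{itemize}
\end{theorem}

Some noise is necessary here. For discrete entries and $\sigma=0$, the laws $P_A$ and $P_G$ are mutually singular after one nontrivial query. With smooth entries we can treat exact products.

\begin{theorem}\label{thm2}
Let $\sigma=0$. Assume that $s_{ij}\geq1/K$ and that each $a_{ij}$ has a density $e^{-V_{ij}}$, where $V_{ij}\in C^k(\R)$ and $|V_{ij}^{(r)}|\leq K$ for $2\leq r\leq k$. Let $\Pi$ be the orthogonal projection onto the span of $u^1,\ldots,u^T$. If $\max_i\Pi_{ii}\leq\lambda\leq1/32$ for every transcript, then $D(P_A\|P_G)\leq Cn^2\lambda^k$.
\end{theorem}

In applications, the conditions on the queries need only be checked for the Gaussian matrix.

\begin{corollary}\label{cor}
Suppose that the condition on the queries in Theorem~\ref{thm1}(a) or Theorem~\ref{thm2} holds only with $P_G$-probability at least $1-p$. Then $\TV(P_A,P_G)\leq p+Cn\lambda^{k/2}$, and every event $E$ with $P_G(E)+p<1$ satisfies
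\[
P_A(E)\leq\frac{Cn^2\lambda^k+\log2}{-\log(P_G(E)+p)}.
\]
\end{corollary}

\begin{remark}
For bounded queries and fixed $\sigma>0$ we obtain the following.
\begin{itemize}
\item For bounded $T$, every property of the transcript that holds with high probability for $G$ also does for $A$.
\item For $T=o(\sqrt n)$, the same is true of every property that fails for $G$ with probability at most $e^{-cn}$.
\item For $T=o(n)$, the relative entropy per observed coordinate tends to zero.
\item For $T=o(n^{1-2/k})$, no test can distinguish the two transcripts.
\end{itemize}
By Theorem~\ref{thm1}(b), the last two ranges cannot be enlarged.
\end{remark}

\begin{example}
If $\|u^t\|_\infty\leq1$ and the Gram matrix $(\la u^s,u^t\ra/n)$ is at least $\kappa I$, then $\Pi_{ii}\leq T/(\kappa n)$. Hence Corollary~\ref{cor} applies, for smooth entries, to the exact iteration \eqref{amp} with bounded nonlinearities. If the third moments vanish, its whole orbit is universal in total variation as long as $T=o(\kappa n^{1/3})$ and the bound on the Gram matrix holds with high probability for $G$.
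\end{example}

We now return to exact products and general entries, and consider Lipschitz iterations.

\begin{definition}\label{def2}
Let $f_t,h_t:(\R^n)^{t-1}\to\R^n$. Assume that $|f_t(0)|_n\leq L$ and $|f_t(x)-f_t(\tilde x)|_n\leq L\max_{s<t}|x^s-\tilde x^s|_n$, and the same for $h_t$. The \emph{orbit} of $X\in M_n(\R)$ is given by
\[
u^t(X)=f_t\bigl(x^1(X),\ldots,x^{t-1}(X)\bigr),\qquad x^t(X)=X_nu^t(X)+h_t\bigl(x^1(X),\ldots,x^{t-1}(X)\bigr).
\]
\end{definition}

The functions may depend on $n$ in any way, while $K$ and $L$ stay fixed as $n\to\infty$.

\begin{theorem}\label{thm3}
Consider the orbit in Definition~\ref{def2}, and let $k=2$.
\begin{itemize}
\item[(a)] There is $\Lambda=\Lambda(K,L)$ with the following property. If $T=T_n$ and $\varepsilon=\varepsilon_n\in(0,1]$ satisfy $\p(\max_{t\leq T}\|u^t(G)\|_\infty>\varepsilon\sqrt n)\to0$, then $A$ and $G$ can be coupled so that
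\[
\max_{t\leq T}|x^t(A)-x^t(G)|_n=O_\p(\Lambda^T\varepsilon^{1/3}).
\]
\item[(b)] Let $T$ be fixed and $s_{ij}=1$ for $i\neq j$. Call the orbit universal if every $A$ that satisfies \eqref{mom} for some $K$ can be coupled with $G$ so that $\max_{t\leq T}|x^t(A)-x^t(G)|_n\to0$ in probability. The orbit is universal if and only if
\begin{equation}\label{deloc}
\max_{t\leq T}\frac{\|u^t(G)\|_\infty}{\sqrt n}\to0\quad\text{in probability}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{example}
Suppose that the $f_t$ take values in $[-1,1]^n$, as image denoisers do. Then (a) gives universality for $T\leq c\log n$, with no structural assumption on the denoisers.

For unbounded $f_t$, suppose that Gaussian state evolution holds in the form of a coupling with $|x^t(G)-Z^t|_n\to0$, where $(Z^1,\ldots,Z^T)$ has i.i.d.\ Gaussian rows of bounded covariance; see \cite{BMN,Ree}. By Gaussian concentration, all coordinates of $f_t(Z)$ are within $O_\p(\sqrt{\log n})$ of their means. Thus the orbit is universal exactly when
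\[
\|\e f_t(Z^1,\ldots,Z^{t-1})\|_\infty=o(\sqrt n)\quad\text{for all }t\leq T.
\]
\end{example}

\begin{remark}\label{rem:log}
The order $\log n$ is optimal for exact Lipschitz iterations. Take $f_1=\mathbf e_1$ and $h_1=0$, and for $t\geq2$ take $f_t=0$ and $h_t=2x^{t-1}$. If $n=4^{T-1}$, then $x^T(X)$ is the first column of $X$, which is not universal.
\end{remark}

Our last result describes the iterates over polynomial times. For an algorithm as in Definition~\ref{def1}, let $U$ and $Y$ be the $n\times T$ matrices with columns $u^t$ and $y^t$. Assume that
\[
\Sigma=U^\top U/n+\sigma^2I
\]
is always positive definite, which is automatic if $\sigma>0$. Write $\Sigma=R^\top R$ with $R$ upper triangular with positive diagonal, and set $Q=UR^{-1}/\sqrt n$. Let $\up(\cdot)$ be the strictly upper triangular part of a matrix. The equation
\begin{equation}\label{Gamma}
\Gamma=YR^{-1}-Q\up(\Gamma^\top Q)
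\end{equation}
defines the columns of $\Gamma$ one after another. With $\gamma^s$ and $q^s$ the columns of $\Gamma$ and $Q$, put
\begin{equation}\label{amp2}
x^t=\Gamma R\mathbf e_t=X_nu^t+\sigma\xi^t-\sum_{s<r\leq t}R_{rt}\la\gamma^s,q^r\ra q^s.
\end{equation}
The last sum is an Onsager term, that is, a linear combination of $u^1,\ldots,u^{t-1}$. Its coefficients use inner products in place of derivatives of the nonlinearities. Since $x^t$ is a function of $y^1,\ldots,y^t$, we may take $u^t=f_t(x^1,\ldots,x^{t-1})$ with arbitrary measurable $f_t$. This is a noisy version of \eqref{amp}.

\begin{theorem}\label{thm4}
Let $s_{ij}=1$ for $i\neq j$ and $s_{ii}=\sqrt2$, and run the algorithm on $A$. Then $\Gamma$ can be coupled with an $n\times T$ matrix $W$ of independent standard normals so that
\begin{equation}\label{se1}
\e\|\Gamma-W\|_F\leq C\bigl(T+D(P_A\|P_G)^{1/2}\bigr).
\end{equation}
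If $0<\sigma\leq1$ and $\|u^t\|_\infty\leq1$, then for every $1$-Lipschitz $\phi:\R^d\to\R$,
\begin{equation}\label{se2}
\e\max_{t_1,\ldots,t_d\leq T}\Bigl|\frac1n\sum_{i=1}^n\phi(x_i^{t_1},\ldots,x_i^{t_d})-\int\phi\,dN\bigl(0,(\Sigma_{t_bt_c})_{b,c\leq d}\bigr)\Bigr|\leq\frac{CdT}{\sigma^2\sqrt n}.
\end{equation}
\end{theorem}

For instance, let $u^{t+1}=f(x^t)$ with a Lipschitz $f:\R\to[-1,1]$ applied coordinatewise. Then \eqref{se2} gives the state evolution recursion
\[
\Sigma_{t+1,t+1}=\sigma^2+\int f^2\,dN(0,\Sigma_{tt})+o_\p(1),
\]
uniformly over $t<T=o(\sigma^2\sqrt n)$, whether or not the iteration is stable.

We outline the proofs. Along a given transcript, the likelihood is the same as if the queries had been chosen in advance. This allows us to bound $D(P_A\|P_G)$ by the mean squared norm of a score vector that has one coordinate for each matrix entry. To estimate a coordinate, we condition until only the corresponding entry remains random. Its conditional law is a slight tilt of its original law, and the matching moments make the score small. Theorems~\ref{thm3} and~\ref{thm4} then follow from transportation inequalities on the Gaussian side.

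We do not claim that the power of $\sigma$ in \eqref{main} or the range $o(\sqrt n)$ in Theorem~\ref{thm4} is optimal. We also do not treat exact iterations with discrete entries beyond logarithmic times, where Remark~\ref{rem:log} shows that further assumptions are needed.

Sections~\ref{sec:ent} and~\ref{sec:score} contain the two main estimates. Sections~\ref{sec:pf1}--\ref{sec:pf4} prove the four theorems in order, and Corollary~\ref{cor} is proved at the end of Section~\ref{sec:pf2}. A one-dimensional lemma is deferred to the Appendix.

\section{An entropy inequality for adaptive measurements}\label{sec:ent}

The matrix structure plays no role in this section or the next. Let $a=(a_e)_{e\leq N}$ have independent coordinates with laws $\mu_e$ satisfying \eqref{mom}. We observe
\begin{equation}\label{meas}
z_j=\la v_j,a\ra+\xi_j,\qquad1\leq j\leq m,
\end{equation}
where the $\xi_j$ are independent standard normals, independent of $a$, and $v_j\in\R^N$ is a bounded measurable function of $z_1,\ldots,z_{j-1}$. Let $P_a$ be the law of $z$, and let $P_g$ be its law when $a$ is standard Gaussian. With $\varphi$ the standard normal density, the joint law of $(a,z)$ is
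\begin{equation}\label{joint}
\prod_{j\leq m}\varphi\bigl(z_j-\la v_j(z),x\ra\bigr)\prod_{e\leq N}\mu_e(dx_e)\,dz.
\end{equation}
Let $\F_j$ be generated by $z_1,\ldots,z_j$, and set
\[
M_j=\sum_{l\leq j}\xi_lv_l,\qquad r_j=\e[a-M_j\mid\F_j].
\]
We call $r_m$ the \emph{score}.

\begin{proposition}\label{prop:ent}
We have $D(P_a\|P_g)\leq\frac12\e\|r_m\|_2^2$.
\end{proposition}

The martingale step below is in the spirit of the stochastic proof of the logarithmic Sobolev inequality in \cite{Leh}.

\begin{proof}
Put $B_j=(I+\sum_{l\leq j}v_lv_l^\top)^{-1}$ and $h_j=\sum_{l\leq j}z_lv_l$. The matrix $B_j$ is $\F_{j-1}$-measurable. By \eqref{meas}, $a-M_j=B_j^{-1}a-h_j$, and hence
\begin{equation}\label{gap}
\e[a\mid\F_j]-B_jh_j=B_jr_j.
\end{equation}
In the Gaussian model, \eqref{joint} shows that the conditional law of $a$ given $\F_j$ is $N(B_jh_j,B_j)$. So \eqref{gap} is the error in the Gaussian formula for the conditional mean.

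Let $p_j$ and $\bar p_j$ be the conditional densities of $z_j$ given $\F_{j-1}$ under $P_a$ and $P_g$. The density $\bar p_j$ is normal with variance $\omega_j=1+\la v_j,B_{j-1}v_j\ra$. Differentiating $p_j(y)=\e[\varphi(y-\la v_j,a\ra)\mid\F_{j-1}]$, and likewise $\bar p_j$, we obtain
\[
(\log p_j)'(z_j)=-z_j+\la v_j,\e[a\mid\F_j]\ra,\qquad(\log\bar p_j)'(z_j)=-z_j+\la v_j,B_jh_j\ra.
\]
By \eqref{gap}, the difference equals $\la B_jv_j,r_j\ra$. The Gaussian logarithmic Sobolev inequality \cite{Gro} states that
\[
D(p_j\|\bar p_j)\leq\frac{\omega_j}2\int\bigl((\log p_j)'-(\log\bar p_j)'\bigr)^2p_j.
\]
The Sherman--Morrison formula gives $B_{j-1}-B_j=\omega_j(B_jv_j)(B_jv_j)^\top$. Therefore, by the chain rule for relative entropy,
\begin{equation}\label{chain}
D(P_a\|P_g)\leq\frac12\sum_{j=1}^m\e\la r_j,(B_{j-1}-B_j)r_j\ra.
\end{equation}
Since $\xi_l$ is centered and independent of $\F_{l-1}$, we have $r_j=\e[r_m\mid\F_j]$. The matrix $B_{j-1}-B_j$ is positive semidefinite and $\F_j$-measurable. By Jensen's inequality we may thus replace $r_j$ with $r_m$ in \eqref{chain}. The sum then telescopes to $\e\la r_m,(I-B_m)r_m\ra\leq\e\|r_m\|_2^2$.
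\end{proof}

\section{Bounding the score}\label{sec:score}

\subsection{Conditioning on a line}

Call the model \eqref{meas} \emph{smooth} if every $\mu_e$ has a density $e^{-V_e}$ as in Theorem~\ref{thm2}. Fix $e\leq N$. In a smooth model, a \emph{direction} for $e$ is a bounded measurable function $w=w(z)\in\R^N$ with $w_e=1$. In a general model the only direction is $w=\mathbf e_e$, and the sums over $f\neq e$ below are omitted. Define
\[
\ell=\sum_{j\leq m}\la v_j,w\ra^2+\sum_{f\neq e}w_f^2,\qquad S=\la M_m,w\ra-\sum_{f\neq e}w_fV_f'(a_f).
\]
Let $a^\circ=a-a_ew$, and define the random function
\[
\Phi(x)=\frac12\sum_{j\leq m}\bigl(z_j-\la v_j,a^\circ+xw\ra\bigr)^2+\sum_{f\neq e}V_f(a_f^\circ+xw_f),\qquad x\in\R,
\]
which depends only on $(z,a^\circ)$. Direct differentiation gives
\begin{equation}\label{Phi}
\Phi'(a_e)=-S,\qquad|\Phi^{(r)}|\leq K\ell^{r/2}\quad(2\leq r\leq k).
\end{equation}

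\begin{lemma}\label{lem:score}
For every direction, the $e$-th coordinate of the score satisfies
\[
\e r_{m,e}^2\leq C\,\e\bigl[(1+|a_e|)^{4k+2}(S^{2k}+\ell^k)\bigr].
\]
\end{lemma}

\begin{proof}
In a smooth model, the conditional density of $a$ given $z$ has logarithmic derivative $M_{m,f}-V_f'(a_f)$ in the $f$-th variable, by \eqref{joint}. This quantity is integrable because it grows at most linearly in $a$. Its conditional mean is the integral of a partial derivative of the density, and so it vanishes. As $w$ is a function of $z$, it follows that $\e[S\mid z]=\e[M_{m,e}\mid z]$. For $w=\mathbf e_e$ this identity is trivial. In both cases,
\begin{equation}\label{rS}
r_{m,e}=\e[a_e-S\mid z]=\e[a_e+\Phi'(a_e)\mid z].
\end{equation}

For fixed $z$ and $a_e$, passing from $a$ to $a^\circ$ translates the remaining coordinates. Hence, by \eqref{joint}, the conditional law of $a_e$ given $(z,a^\circ)$ is proportional to $e^{-\Phi(x)}\mu_e(dx)$. By \eqref{Phi}, Lemma~\ref{lem:app} applies to this law. Together with \eqref{rS} and Jensen's inequality, it gives
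\[
r_{m,e}^2\leq C\,\e\bigl[\rho^{2k}(1+|a_e|)^{2k+2}\mid z\bigr],\qquad\rho=|\Phi'(0)|+\sqrt\ell.
\]
By \eqref{Phi}, $\rho\leq|S|+K\ell|a_e|+\sqrt\ell$. On the event $\{\ell\leq1\}$, which is determined by $z$, this is at most $C(1+|a_e|)(|S|+\sqrt\ell)$, and the asserted bound follows there. On $\{\ell>1\}$ we use \eqref{rS} directly, with $(a_e-S)^2\leq2(1+a_e^2)(S^{2k}+\ell^k)$.
\end{proof}

\subsection{Moment control}

\begin{proposition}\label{prop:main}
Consider the model \eqref{meas}.
\begin{itemize}
\item[(a)] With $\ell_e=\sum_{j\leq m}v_{j,e}^2$, we have $D(P_a\|P_g)\leq C\sum_{e\leq N}\e\bigl[(1+|a_e|)^{4k+2}\ell_e^k\bigr]$.
\item[(b)] If the model is smooth and every $e$ has a direction with $\ell\leq\lambda$ for all $z$, then $D(P_a\|P_g)\leq CN\lambda^k$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ent} and Lemma~\ref{lem:score}, only the moments of $S$ remain to be bounded.

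For (a), take $w=\mathbf e_e$, so that $\ell=\ell_e$ and $S=\sum_jv_{j,e}\xi_j$. Realize the $\xi_j$ as unit increments of a Brownian motion independent of $a$. Given $a$, the variable $S$ is then a stochastic integral with quadratic variation $\ell_e$. The Burkholder--Davis--Gundy inequality gives $\e[S^{2k}\mid a]\leq C\e[\ell_e^k\mid a]$.

For (b), note that $(2\pi)^{-m/2}e^{-\Phi(x)}$ is a probability density in $(z,a^\circ)$ for every $x\in\R$. Indeed, it is the density of this pair when the $e$-th coordinate of $a$ is set equal to $x$. Consequently,
\[
\e\bigl[e^{\Phi(a_e)-\Phi(a_e+\delta)}\mid a_e\bigr]=1\qquad\text{for all }\delta\in\R.
\]
By \eqref{Phi}, the exponent is at least $\delta S-K\lambda\delta^2/2$. Thus $\e[e^{\delta S}\mid a_e]\leq e^{K\lambda\delta^2/2}$, which implies $\e[S^{2k}\mid a_e]\leq C\lambda^k$.
\end{proof}

\begin{example}
Part (a) also applies to heat-bath Glauber dynamics for the Sherrington--Kirkpatrick model at any inverse temperature $\beta$. Take $s_{ii}=0$, start independently of $A$, and perform $nT$ updates at uniform sites, where $T\geq1$. An update replaces the spin $x_i$ by the sign of $\beta(A_nx)_i+\eta$, where $\eta$ is logistic. By \cite{AM}, $\eta=\kappa\xi$ with $\xi$ standard normal and $\kappa$ an independent Kolmogorov variable, all of whose negative moments are finite.

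Given the starting point, the sites and the variables $\kappa$, the trajectory is a function of measurements of the form \eqref{meas}. For $e=\{i,j\}$ we have $\ell_e\leq K^2\beta^2n^{-1}\sum\kappa^{-2}$, where the sum runs over the updates at $i$ or $j$. Hence $\e\ell_e^k\leq C(\beta^2T/n)^k$. By convexity, the disorder-averaged laws of the trajectory under $A$ and $G$ are within relative entropy $Cn^2(\beta^2T/n)^k$.
\end{example}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}

\subsection{Upper bound}

Read the $nT$ numbers $y_i^t/\sigma$ one at a time, in increasing order of $t$. They are measurements of the form \eqref{meas} of the vector $(a_{ij})_{i\leq j}$. The entry $a_{ij}$ appears only in rows $i$ and $j$, so $\ell_{\{i,j\}}\leq K^2(\tau_i+\tau_j)$. Set $\theta_i=n^{-1}\sum_j(1+|a_{ij}|)^{4k+2}$. By Proposition~\ref{prop:main}(a),
\[
D(P_A\|P_G)\leq Cn\,\e\sum_i\theta_i\tau_i^k\leq Cn^2\lambda^k\,\e\max_i\theta_i.
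\]
By \eqref{mom}, $\e\theta_i\leq C$ and $\operatorname{Var}\theta_i\leq C/n$. Therefore $\e\max_i\theta_i\leq C+(\sum_i\operatorname{Var}\theta_i)^{1/2}\leq C$. If $\|u^t\|_\infty\leq1$, we may take $\lambda=T/(n\sigma^2)$. This proves (a).

\subsection{Lower bound}

Write $n=2mT$ and split $\{1,\ldots,n/2\}$ into blocks $J_1,\ldots,J_T$ of size $m$. Let $H$ be a $T\times T$ Hadamard matrix and take $u^t=\sum_bH_{tb}\mathbf 1_{J_b}$. For $i>n/2$ and $b\leq T$,
\[
\frac1{\sqrt T}\sum_tH_{tb}y_i^t=\frac1{\sqrt{2m}}\sum_{j\in J_b}a_{ij}+\frac\sigma{\sqrt T}\sum_tH_{tb}\xi_i^t.
\]
These $nT/2$ variables are i.i.d., under both $P_A$ and $P_G$. Near zero, the characteristic function $\psi$ of $\mu$ satisfies
\[
\log\psi(s)=-s^2/2+\kappa s^{k+1}+O(|s|^{k+2})
\]
for a complex number $\kappa\neq0$. For large $m$, the two characteristic functions of one such variable, evaluated at $1$, therefore differ by at least $cm^{-(k-1)/2}$. Hence the total variation distance $\delta$ between its two laws is at least $c'm^{-(k-1)/2}$.

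The Hellinger affinity of these laws is at most $(1-\delta^2)^{1/2}$. Affinity is multiplicative over products and does not decrease under measurable maps. So the affinity $\alpha$ of $P_A$ and $P_G$ satisfies
\[
\alpha\leq\exp(-nT\delta^2/4)\leq\exp\bigl(-c''n^2(T/n)^k\bigr).
\]
Since $D(P_A\|P_G)\geq-2\log\alpha$ and $\TV(P_A,P_G)\geq1-\alpha$, part (b) follows. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}

We add a small noise, bound the entropy uniformly in its size, and then remove it.

\subsection{Orthogonal measurements}

The $m=nT$ entries of the transcript are linear forms in $a=(a_{ij})_{i\leq j}$, each chosen from the values of the earlier ones. Apply the Gram--Schmidt procedure to their coefficient vectors. This produces orthogonal vectors $q_1,\ldots,q_m$, each of norm one or zero. For $\varepsilon\geq0$, consider the observations
\begin{equation}\label{eps}
z_j=\la q_j,a\ra+\varepsilon\xi_j\quad\text{if }q_j\neq0,\qquad z_j=\xi_j\quad\text{if }q_j=0.
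\end{equation}
Here $q_j$ is computed from $z_1,\ldots,z_{j-1}$ by running the exact algorithm on the vector $\sum_{l<j}z_lq_l$ in place of $a$. For $\varepsilon=0$ this reproduces the original algorithm, and the transcript is a function of $z$. Write $P_a^\varepsilon$ and $P_g^\varepsilon$ for the two laws of $z$.

We claim that these laws converge in total variation as $\varepsilon\downarrow0$. Let $\pi$ be the density of $a$, and let $E(z)$ be the orthogonal complement of $q_1(z),\ldots,q_m(z)$. Then $P_a^\varepsilon$ has density
\[
p_\varepsilon(z)=\prod_{j:\,q_j(z)=0}\varphi(z_j)\cdot\e_\xi\int_{E(z)}\pi\Bigl(x+\sum_j(z_j-\varepsilon\xi_j)q_j(z)\Bigr)dx.
\]
For $\varepsilon>0$ this follows from the product form of the likelihood, as in \eqref{joint}, and Fubini's theorem. For $\varepsilon=0$ it follows by splitting off one direction $q_j$ at a time, since $q_j$ is fixed once $z_1,\ldots,z_{j-1}$ are given.

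As $\pi$ is continuous, Fatou's lemma gives $\liminf_{\varepsilon\downarrow0}p_\varepsilon\geq p_0$. By dominated convergence, $\TV(P_a^\varepsilon,P_a^0)=\int(p_0-p_\varepsilon)_+\to0$. The same argument applies to $P_g^\varepsilon$. Data processing and lower semicontinuity of relative entropy now yield
\begin{equation}\label{lsc}
D(P_A\|P_G)\leq\liminf_{\varepsilon\downarrow0}D(P_a^\varepsilon\|P_g^\varepsilon).
\end{equation}

\subsection{Choice of directions}

Fix $\varepsilon>0$. After dividing the observations with $q_j\neq0$ by $\varepsilon$, \eqref{eps} becomes a smooth model \eqref{meas} with $v_j=q_j/\varepsilon$. For $e=\{i,j\}$, let $E_e\in M_n(\R)$ have entry one at $(i,j)$ and $(j,i)$ and zero elsewhere. Set $H=(I-\Pi)E_e(I-\Pi)$. Then $Hu^t=0$ for all $t$, and
\[
\|H-E_e\|_F\leq2\|\Pi E_e\|_F\leq2\sqrt{2\lambda}\leq1/2.
\]
In particular $H_e\geq1/2$, so $w_f=s_eH_f/(s_fH_e)$ defines a direction for $e$. The matrix with entries $s_fw_f$ is a multiple of $H$ and annihilates every query. Hence $\la v_j,w\ra=0$ for all $j$, and
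\[
\ell=\sum_{f\neq e}w_f^2\leq4K^4\|H-E_e\|_F^2\leq32K^4\lambda.
\]
Proposition~\ref{prop:main}(b) gives $D(P_a^\varepsilon\|P_g^\varepsilon)\leq Cn^2\lambda^k$, and \eqref{lsc} finishes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Omega$ be the set of transcripts whose queries satisfy the condition. The quantities $\tau_i$ and $\Pi_{ii}$ do not decrease when a query is added. Modify the algorithm so that it asks only zero queries from the first step at which the condition would fail. The resulting laws satisfy $D(P_A'\|P_G')\leq Cn^2\lambda^k$, and they agree with $P_A$ and $P_G$ on subsets of $\Omega$. Thus $E'=E\cup\Omega^c$ satisfies
\[
P_A(E)\leq P_A'(E'),\qquad P_G'(E')\leq P_G(E)+p.
\]
The first assertion follows from Pinsker's inequality. The second follows from the data processing bound $-P_A'(E')\log P_G'(E')\leq D(P_A'\|P_G')+\log2$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:pf3}

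\subsection{Stability and coupling}

With probability tending to one, $\|A_n\|_2\leq3K$ and $\|G_n\|_2\leq3K$. This standard bound follows by truncating the entries at $n^{1/4}$ and applying \cite{Vu}.

Call $(\bar x^t)_{t\leq T}$ an \emph{$\eta$-orbit} of $X$ if it satisfies each step of the recursion in Definition~\ref{def2} up to an error of $|\cdot|_n$-norm at most $\eta$. Suppose that $\|X_n\|_2\leq3K$. Then $d_t=|\bar x^t-x^t(X)|_n$ satisfies $d_t\leq(3K+1)L\max_{s<t}d_s+\eta$, and $|x^t(X)|_n$ satisfies the same inequality with $(3K+1)L$ in place of $\eta$. Hence, for some $\Lambda_0=\Lambda_0(K,L)$,
\begin{equation}\label{stab}
\max_{t\leq T}|\bar x^t-x^t(X)|_n\leq\Lambda_0^T\eta,\qquad\max_{t\leq T}|u^t(X)|_n\leq\Lambda_0^T.
\end{equation}

The next lemma says that the transcript of $A$ is exactly the transcript of a perturbed Gaussian matrix.

\begin{lemma}\label{lem:coup}
Consider an algorithm with $D=D(P_A\|P_G)<\infty$. One can construct, on a common probability space, pairs $(A,\xi)$ and $(G,\xi')$ distributed as in Definition~\ref{def1} and a pair $(\tilde G,\tilde\xi)$, such that $(A,\xi)$ and $(\tilde G,\tilde\xi)$ produce the same transcript and
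\[
\e\|\tilde G-G\|_F^2+\e\|\tilde\xi-\xi'\|_F^2\leq CD.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian law of $((g_{ij})_{i\leq j},\xi')$, and let $\mathcal Y$ map this vector to its transcript. Define $\nu$ by $d\nu/d\gamma=(dP_A/dP_G)\circ\mathcal Y$. Then $D(\nu\|\gamma)=D$, and $\mathcal Y$ has law $P_A$ under $\nu$. Talagrand's inequality \cite{Tal} gives a coupling of $\nu$ and $\gamma$ with mean squared Euclidean distance at most $2D(\nu\|\gamma)$. This defines $(\tilde G,\tilde\xi)$ and $(G,\xi')$. Finally, sample $(A,\xi)$ from its conditional law given that its transcript equals that of $(\tilde G,\tilde\xi)$.
\end{proof}

\subsection{Sufficiency}

We prove (a). Put $\sigma=\varepsilon^{1/3}$ and
\[
\mathcal C=\{u\in\R^n:\|u\|_\infty\leq\varepsilon\sqrt n,\ |u|_n\leq\Lambda_0^T\}.
\]
Let $\bar f_t$ be $f_t$ followed by the Euclidean projection onto the convex set $\mathcal C$. It satisfies the same Lipschitz assumptions as $f_t$. With probability tending to one, all $u^t(G)$ lie in $\mathcal C$ and the two operator norm bounds hold. We work on this event, where $x(G)$ is also the orbit of $G$ for the functions $(\bar f_t,h_t)$.

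Consider the noisy iteration
\[
\bar x^t=A_n\bar f_t(\bar x^1,\ldots,\bar x^{t-1})+\sigma\xi^t+h_t(\bar x^1,\ldots,\bar x^{t-1}).
\]
It is an algorithm in the sense of Definition~\ref{def1}, and $\bar x$ is a function of its transcript. Its queries lie in $\mathcal C$, so $\max_i\tau_i\leq T\varepsilon^2/\sigma^2$ and $\sum_i\tau_i\leq T\Lambda_0^{2T}/\sigma^2$. By Theorem~\ref{thm1}(a),
\[
D/n\leq CT^2\Lambda_0^{2T}\varepsilon^2/\sigma^4=CT^2\Lambda_0^{2T}\sigma^2.
\]
Under the coupling of Lemma~\ref{lem:coup}, $\bar x$ is an $\eta$-orbit of $G$ for $(\bar f_t,h_t)$, where
\[
\eta=\Lambda_0^T\|\tilde G_n-G_n\|_2+\sigma\max_t|\tilde\xi^t|_n.
\]
Here $\|\tilde G_n-G_n\|_2=O_\p(\sqrt{D/n})$ and $\max_t|\tilde\xi^t|_n=O_\p(\sqrt T+\sqrt{D/n})$. By \eqref{stab}, there is $\Lambda_1=\Lambda_1(K,L)$ such that
\[
\Delta:=\max_{t\leq T}|\bar x^t-x^t(G)|_n=O_\p(\Lambda_1^T\sigma).
\]
Since $f_t(x(G))\in\mathcal C$, we have $|f_t(\bar x)-\bar f_t(\bar x)|_n\leq L\Delta$. So $\bar x$ is also an $\eta'$-orbit of $A$ for the original functions, with $\eta'=3KL\Delta+\sigma\max_t|\xi^t|_n$. A second application of \eqref{stab} gives
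\[
\max_{t\leq T}|x^t(A)-x^t(G)|_n\leq\Lambda_0^T\eta'+\Delta=O_\p(\Lambda^T\sigma).
\]
This proves (a). If \eqref{deloc} holds, then (a) applies with some $\varepsilon_n\to0$, which proves one implication in (b).

\subsection{Necessity}

Suppose that \eqref{deloc} fails, and let $t$ be the first time at which $\|u^t(G)\|_\infty/\sqrt n$ does not tend to zero in probability. By \eqref{stab}, each map $X\mapsto u_i^t(X)/\sqrt n$ is bounded and $O(n^{-1/2})$-Lipschitz in the Frobenius norm on $\{\|X_n\|_2\leq3K\}$. Extend these maps to $M_n(\R)$ with the same bounds. Gaussian concentration and a union bound give bounded deterministic numbers $c_i$ with $\max_i|u_i^t(G)/\sqrt n-c_i|\to0$ in probability. Passing to a subsequence, we find deterministic indices $i=i_n$ such that
\[
u_i^t(G)/\sqrt n\to c\neq0\quad\text{in probability}.
\]

Obtain $A$ from $G$ by replacing the variables $g_{ij}$ in row and column $i$ with independent uniform signs. Obtain $X^\circ$ by setting this row and column to zero. Let $X\in\{A,G\}$ and $b=X\mathbf e_i$. The vector $b$ is independent of $X^\circ$, and $|b|_n=O_\p(1)$. For $u=u^s(X^\circ)$,
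\begin{equation}\label{col}
(X_n-X_n^\circ)u=\frac{u_i}{\sqrt n}\,b+\Bigl(\frac1{\sqrt n}\sum_{j\neq i}b_ju_j\Bigr)\mathbf e_i.
\end{equation}
By independence, the last term has $|\cdot|_n$-norm $O_\p(n^{-1/2})$.

We argue by induction on $s\leq t$. If $u_i^r(X^\circ)/\sqrt n\to0$ for all $r<s$, then \eqref{col} shows that $x(X^\circ)$ is an $o_\p(1)$-orbit of $X$ up to time $s-1$. Hence $|u^s(X)-u^s(X^\circ)|_n\to0$ for both choices of $X$. The choice $X=G$ then shows that $u_i^s(X^\circ)/\sqrt n$ tends to $0$ if $s<t$, and to $c$ if $s=t$. With $y^\circ=X_n^\circ u^t(X^\circ)$, we conclude that
\[
|X_nu^t(X)-y^\circ-cb|_n\to0\quad\text{in probability}.
\]

For $\theta>0$, set $\Psi(X)=n^{-1}\sum_j\cos(\theta(X_nu^t(X))_j)$. Because $X_nu^t=x^t-h_t(x^1,\ldots,x^{t-1})$, this is a bounded Lipschitz function of the orbit. The law of large numbers, applied conditionally on $X^\circ$, gives
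\[
\Psi(X)=\frac{\chi_X}{n}\sum_j\cos(\theta y_j^\circ)+o_\p(1),\qquad\chi_A=\cos(\theta c),\quad\chi_G=e^{-\theta^2c^2/2}.
\]
For a small fixed $\theta$ we have $\chi_A<\chi_G$, and $n^{-1}\sum_j\cos(\theta y_j^\circ)\geq1-\theta^2|y^\circ|_n^2/2\geq1/2$ with probability tending to one. Thus $\e\Psi(G)-\e\Psi(A)$ does not tend to zero, and the orbit is not universal. \qed

\section{Proof of Theorem \ref{thm4}}\label{sec:pf4}

\subsection{The Gaussian case}

We first run the algorithm on $G$ and use the conditioning technique of \cite{Bol}, in a form close to \cite{LW,Ree}. To absorb the noise, let $\hat G$ be a symmetric Gaussian matrix of size $n+T$, with variance one off the diagonal and two on it. Take its upper left block to be $G$ and its upper right block to be $(\xi^1,\ldots,\xi^T)$. The matrix
\[
\hat Q=\begin{pmatrix}Q\\Q'\end{pmatrix},\qquad Q'=\sigma R^{-1},
\]
has orthonormal columns $\hat q^t$, and the first $n$ rows of $\hat G\hat Q$ form $YR^{-1}$.

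The vector $\hat q^t$ is determined by $\hat G\hat q^1,\ldots,\hat G\hat q^{t-1}$. Given these products, orthogonal invariance shows that the compression of $\hat G$ to the orthogonal complement of $\hat q^1,\ldots,\hat q^{t-1}$ is again a Gaussian matrix of the same type. It follows that the variables $\zeta_t=\la\hat q^t,\hat G\hat q^t\ra$ are i.i.d.\ $N(0,2)$.

Let $P_t$ be the projection onto the span of $\hat q^1,\ldots,\hat q^t$, and let $\eta$ be an independent upper triangular $T\times T$ matrix of independent standard normals. By the same conditioning, the vector
\[
\hat w^t=(I-P_t)\hat G\hat q^t+\sum_{s\leq t}\eta_{st}\hat q^s
\]
is standard Gaussian given the past. So the matrix $\hat W$ with these columns has independent standard normal entries. Let $W$ be its first $n$ rows and $W'$ its last $T$ rows.

For $s<t$, symmetry gives $\la\hat q^s,\hat G\hat q^t\ra=\la\hat w^s,\hat q^t\ra$. Hence $\hat G\hat Q=\hat W+\hat Q(\up(\hat W^\top\hat Q)+\diag(\zeta)-\eta)$. The first $n$ rows of this identity read
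\[
YR^{-1}=W+Q\up(W^\top Q)+QE,\qquad E=\up(W'^\top Q')+\diag(\zeta)-\eta.
\]
Comparing with \eqref{Gamma}, we get $\Gamma-W=Q\Theta$, where $\Theta=E-\up((\Gamma-W)^\top Q)$ is upper triangular. Since $\up(\Theta^\top)=0$,
\[
\Theta=E-\up(\Theta^\top Q^\top Q)=E-\up\bigl(\Theta^\top(Q^\top Q-I/2)\bigr).
\]
As $0\leq Q^\top Q\leq I$, it follows that $\|\Theta\|_F\leq\|E\|_F+\|\Theta\|_F/2$. Therefore
\begin{equation}\label{gauss}
\|\Gamma-W\|_F\leq2\|E\|_F\leq2\bigl(\|W'\|_F+\|\zeta\|_2+\|\eta\|_F\bigr).
\end{equation}

\subsection{Main argument}

Write $D=D(P_A\|P_G)$, which we may assume finite. Let $\Psi:\R^{n\times T}\to\R$ be $1$-Lipschitz in the Frobenius norm, with $\e\Psi(W)=0$. By \eqref{gauss}, in the Gaussian model $\Psi(\Gamma)$ is at most a sum of four terms. Each is an $O(1)$-Lipschitz function of a standard Gaussian vector and has mean at most $CT$. Gaussian concentration and H\"older's inequality give
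\[
\log\int e^{\theta\Psi(\Gamma)}dP_G\leq C(\theta T+\theta^2),\qquad\theta>0.
\]
The matrix $\Gamma$ is a function of the transcript. By the variational formula for relative entropy,
\[
\theta\int\Psi(\Gamma)\,dP_A\leq D+C(\theta T+\theta^2).
\]
Choosing $\theta=1+\sqrt D$ and applying Kantorovich--Rubinstein duality proves \eqref{se1}.

Now assume that $0<\sigma\leq1$ and $\|u^t\|_\infty\leq1$. Then \eqref{main} with $k=2$ gives $\sqrt D\leq CT/\sigma^2$. Since $\|R\mathbf e_t\|_2^2=\Sigma_{tt}\leq2$, \eqref{se1} yields
\begin{equation}\label{xW}
\e\max_{t\leq T}|x^t-WR\mathbf e_t|_n\leq\frac{CT}{\sigma^2\sqrt n}.
\end{equation}
The matrix $R$ is not independent of $W$, so we need a uniform law of large numbers. Let $W_i$ be the rows of $W$. For $\alpha=(\alpha_1,\ldots,\alpha_d)$ with $\alpha_b\in\R^T$ and $\|\alpha_b\|_2^2\leq2$, put
\[
Z_\alpha=\frac1n\sum_i\phi\bigl(\la\alpha_1,W_i\ra,\ldots,\la\alpha_d,W_i\ra\bigr)-\int\phi\,dN\bigl(0,(\la\alpha_b,\alpha_c\ra)_{b,c}\bigr).
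\]
The vector contraction inequality \cite{Mau} states that $\e\sup_c\sum_i\epsilon_i\phi(c_i)\leq\sqrt2\,\e\sup_c\sum_{i,b}\epsilon_{ib}c_{ib}$, where $c$ ranges over any subset of $(\R^d)^n$ and the $\epsilon$'s are independent uniform signs. Combined with symmetrization, it gives
\[
\e\sup_\alpha Z_\alpha\leq\frac{4d}{n}\,\e\Bigl\|\sum_i\epsilon_iW_i\Bigr\|_2\leq4d\sqrt{T/n}.
\]
The same bound holds for $-Z_\alpha$. Since $Z_0=0$, we get $\e\sup_\alpha|Z_\alpha|\leq8d\sqrt{T/n}$. Taking $\alpha_b=R\mathbf e_{t_b}$ and using \eqref{xW} proves \eqref{se2}. \qed

\appendix
\section{Approximate Gaussian integration by parts under a tilt}

If $\mu$ is standard Gaussian, the left side of the following bound vanishes by integration by parts.

\begin{lemma}\label{lem:app}
Let $\mu$ be a law satisfying \eqref{mom}. Let $\Phi\in C^k(\R)$ satisfy $|\Phi^{(r)}|\leq K\ell^{r/2}$ for $2\leq r\leq k$, and suppose that $Z=\int e^{-\Phi}d\mu<\infty$. Set $\nu=Z^{-1}e^{-\Phi}\mu$ and $\rho=|\Phi'(0)|+\sqrt\ell$. Then
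\[
\Bigl|\int\bigl(x+\Phi'(x)\bigr)\,\nu(dx)\Bigr|\leq C\rho^k\int(1+|x|)^{k+1}\nu(dx).
\]
\end{lemma}

\begin{proof}
We may assume that $\Phi(0)=0$ and $\rho>0$. Let $J=[-1/\rho,1/\rho]$ if $\rho\leq1/2$, and let $J=\emptyset$ otherwise. For $x\notin J$ we have $\rho(2+|x|)>1$. Since $k\geq2$, this implies
\[
|x+\Phi'(x)|\leq|x|+\rho+K\rho^2|x|\leq C\rho^k(1+|x|)^{k+1}.
\]
It remains to bound the integral over $J$ when $\rho\leq1/2$.

On $J$ we have $|\Phi|\leq C$ and $|\Phi^{(r)}|\leq C\rho^r$ for $1\leq r\leq k$. Hence $F=e^{-\Phi}$ satisfies $F\geq1/C$ and $|F^{(r)}|\leq C\rho^r$ on $J$ for $0\leq r\leq k$. Chebyshev's inequality gives $\mu(J)\geq3/4$, so $Z\geq1/C$.

Let $p$ be the Taylor polynomial of $F$ at zero of degree $k-1$. The polynomial $xp-p'$ has degree at most $k$ and Gaussian mean zero. By \eqref{mom}, its $\mu$-mean also vanishes. Thus
\[
Z\int_J(x+\Phi')\,d\nu=\int_J\bigl(x(F-p)-(F-p)'\bigr)\,d\mu-\int_{J^c}(xp-p')\,d\mu.
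\]
Both integrands on the right are at most $C\rho^k(1+|x|)^{k+1}$ in absolute value. For the first, this is Taylor's theorem. For the second, it holds because the coefficient of $x^r$ in $p$ is $O(\rho^r)$ and $\rho|x|>1$ on $J^c$. The right side is therefore $O(\rho^k)$, and the lemma follows.
\end{proof}

\end{document}
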